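\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\diam}{diam}

\title{A short construction of a nonmicroscopic $G_\delta$ set\\
whose compact subsets are microscopic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dole\v{z}al and Vlas\'ak proved that the Cantor space and the real line
contain nonmicroscopic $G_\delta$ sets all of whose compact subsets are
microscopic. We give a short, self-contained proof using a different
example. The set is defined by one formula as a countable intersection of
open sets, and a pigeonhole count shows that it is not microscopic.
\end{abstract}

\section{Introduction}

A subset $E$ of a metric space is \emph{microscopic} if for every
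$\varepsilon\in(0,1)$ it can be covered by sets $E_1,E_2,\dots$ with
$\diam E_i<\varepsilon^i$ for all $i$, where $\diam\varnothing=0$.
In $\mathbb R$ one may equivalently use intervals, which is Appell's
original definition \cite{A}. The Cantor space $2^\omega$ carries its usual
metric: two sequences that first differ at coordinate $k\ge0$ are at
distance $2^{-k}$.

Zindulka and Nowakowski \cite[Question 9.12(ii)]{ZN} asked whether every
nonmicroscopic $G_\delta$ subset of a compact metric space contains a
nonmicroscopic compact set. Dole\v{z}al and Vlas\'ak answered this
negatively.

\begin{theorem}[{\cite[Theorem 1.3]{DV}}]
Each of the spaces $2^\omega$ and $\mathbb R$ contains a nonmicroscopic
$G_\delta$ set all of whose compact subsets are microscopic.
\end{theorem}

\paragraph{The previous proof.}
To our knowledge, the proof in \cite{DV} is the only earlier one. Following
ideas from \cite{CKMW,ZN}, it first builds a nonmicroscopic compact set
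from a labelled tree. It then introduces markings of branches, governed by
congruences modulo powers of $2$, and proves an existence lemma and a
uniqueness lemma for them. The example is the set of codes of marked
branches. A decoding argument shows that it is $G_\delta$, and a H\"older
projection onto the compact set shows that it is not microscopic.

\paragraph{What is new.}
We prove the full theorem with a new and simpler construction. It needs no
auxiliary nonmicroscopic set, labelled tree, congruences or markings, and
it uses no result from the literature. We write down the small covers
first, independently for each rate of decay, and define the example as the
set of points that they cover. This set is $G_\delta$ by definition, and
its compact subsets are microscopic by a direct use of compactness. The
main step is a short count (Claim~\ref{cl:bad}), which lets us build a
point of the set outside any given sequence of small sets.

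\paragraph{Credit.}
From \cite{DV} we keep the idea of splitting a compact set into finitely
many clopen pieces and covering them with consecutive blocks of indices
(\cite[Lemma 1.5]{DV}; see also \cite[Section 6]{ZN}). Transfer by an
embedding is suggested in the final remark of \cite{DV}. Our two counting
claims are akin to the spacing and density arguments that Kwela \cite{K}
used to compute the additivity of the ideal of microscopic sets.

\section{Proof of the theorem}

We construct the example in the compact space $X=\{0,1,2\}^\omega$, where
$d(x,y)=4^{-k}$ if $x$ and $y$ first differ at coordinate $k\ge 0$.
In Section~\ref{sec:transfer} we embed $X$ in $2^\omega$ and in $\mathbb R$.

Let $W$ be the set of finite words over $\{0,1,2\}$. A word is
\emph{binary} if it does not contain the letter $2$. We write $|w|$ for the
length of $w$, juxtaposition for concatenation, and $0^k$ for a word of $k$
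zeros. A word \emph{extends} each of its prefixes, including itself. The
cylinder $[w]$ consists of the points of $X$ with prefix $w$. It is clopen
and has diameter $4^{-|w|}$.

\subsection{The set}

For $m\ge1$, let $T_m$ be the set of words that contain exactly $m$ twos
and end with a two. For fixed $m$, the cylinders $[t]$, $t\in T_m$, are
pairwise disjoint.

Fix maps $g_0,g_1,\ldots\colon W\to W$ such that
\begin{equation}\label{eq:g}
\text{every map from a finite subset of $W$ to $W$ is a restriction of
$g_n$ for infinitely many $n$.}
\end{equation}
This is possible because there are only countably many such finite maps.

Let $t\in T_m$ and $i\ge1$. Write the binary expansion of $i$ as $1v$, with
$v\in\{0,1\}^n$ and $n\ge0$, and define the word
\[
h(t,i)=t\;g_n(t)\;v\;0^{mi}.
\]
Our example is the $G_\delta$ set
\begin{equation}\label{eq:A}
A=\bigcap_{m\ge1}\ \bigcap_{k\ge0}\ \bigcup_{t\in T_m}\ \bigcup_{i>k}\
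[h(t,i)].
\end{equation}

\subsection{Compact subsets are microscopic}

Let $C\subseteq A$ be compact and let $\varepsilon\in(0,1)$. Choose $m$
with $4^{-m}<\varepsilon$. Since $[h(t,i)]\subseteq[t]$, the cylinders
$[t]$, $t\in T_m$, cover $C$. Let $[t_1],\dots,[t_r]$ be a finite subcover.
As the cylinders $[t]$, $t\in T_m$, are disjoint, \eqref{eq:A} gives
\[
C\cap[t_j]\subseteq\bigcup_{i>k}[h(t_j,i)]
\qquad(1\le j\le r,\ k\ge0).
\]
Each $C\cap[t_j]$ is compact, so we can successively choose
$0=k_0<k_1<\dots<k_r$ such that the sets
\[
E_i=[h(t_j,i)],\qquad k_{j-1}<i\le k_j,
\]
cover $C\cap[t_j]$. Put $E_i=\varnothing$ for $i>k_r$. Then the sets $E_i$
cover $C$, and $\diam E_i\le4^{-mi}<\varepsilon^i$.

\subsection{The set is not microscopic}

Let $E_1,E_2,\ldots\subseteq X$ satisfy $\diam E_i<16^{-i}$. Then
$E_i\subseteq[e_i]$ for some word $e_i$ of length $2i$. Call a word
\emph{free} if it has no $e_i$ as a prefix. It suffices to find a point of
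$A$ all of whose prefixes are free.

\begin{claim}\label{cl:free}
If $u$ is free and $n\ge0$, then at least $2^n/3$ of the words $uv$,
$v\in\{0,1\}^n$, are free.
\end{claim}

\begin{proof}
Since $u$ is free, $e_i$ can be a prefix of $uv$ only if $2i>|u|$. In that
case it is so for a proportion at most $2^{|u|-2i}$ of the words $v$. These
proportions add up to at most
$\frac12+\frac18+\frac1{32}+\dots=\frac23$.
\end{proof}

Call $t\in T_m$ \emph{good} if to every free word $u$ extending $t$ one can
append a nonempty binary word so as to obtain a free word of the form
$h(t,i)$. Otherwise call $t$ \emph{bad}.

\begin{claim}\label{cl:bad}
At most $3m$ words in $T_m$ are bad.
\end{claim}

\begin{proof}
Let $t_1,\dots,t_r\in T_m$ be distinct bad words. For each $j$, let $u_j$
be a free extension of $t_j$ witnessing that $t_j$ is bad, and put
$L=\max_j|u_j|$. By \eqref{eq:g}, there are infinitely many $n$ such that
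$u_j=t_j\,g_n(t_j)$ for all $j\le r$. Fix such an $n$. The words
\[
u_jv\qquad(1\le j\le r,\ v\in\{0,1\}^n)
\]
have pairwise disjoint cylinders, and by Claim~\ref{cl:free} at least
$r2^n/3$ of them are free.

Let $u_jv$ be free, and let $i<2^{n+1}$ be the integer with binary
expansion $1v$. By the choice of $u_j$, the word $h(t_j,i)=u_jv\,0^{mi}$ is
not free. So it has a prefix $e_l$, and comparing lengths gives
$2l\le L+n+m2^{n+1}$. This prefix extends $u_jv$, because $u_jv$ is free.
Hence different free words $u_jv$ give different positive integers $l$, and
therefore
\[
\frac{r2^n}{3}\le\frac{L+n}{2}+m2^n .
\]
Dividing by $2^n$ and taking $n$ arbitrarily large gives $r\le3m$.
\end{proof}

We now build the point by extending a free word in stages $m=1,2,\dots$,
starting from the empty word. At the start of stage $m$, the current word
$u$ is free, contains exactly $m-1$ twos, and extends previously chosen
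good words $t_j\in T_j$ for $1\le j<m$. The stage has two steps.

\begin{enumerate}
\item By Claim~\ref{cl:free}, there are arbitrarily long binary words $v$
such that $uv$ is free and has even length. For each of them, $uv2$ belongs
to $T_m$. It is also free, since its length is odd and every $e_i$ has even
length. By Claim~\ref{cl:bad}, one of these infinitely many words is good.
Call it $t_m$ and make it the current word.

\item For $j=1,\dots,m$ in turn, use the goodness of $t_j$ to append a
nonempty binary word, so that the current word becomes a free word of the
form $h(t_j,i)$. This adds no twos, so stage $m+1$ can begin.
\end{enumerate}

Let $x\in X$ be the limit of these words. All prefixes of $x$ are free, so
$x\notin\bigcup_iE_i$. For each $m$, every stage from the $m$th on gives a
new prefix of $x$ of the form $h(t_m,i)$. Thus $x\in[h(t_m,i)]$ for
infinitely many $i$, and $x\in A$ by \eqref{eq:A}. Hence $A$ is not
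microscopic.

\subsection{The Cantor space and the real line}\label{sec:transfer}

Define $\varphi\colon X\to2^\omega$ by the substitution $0\mapsto00$,
$1\mapsto01$, $2\mapsto10$, and define $\psi\colon X\to\mathbb R$ by
$\psi(x)=\sum_{k\ge0}x(k)4^{-k}$. If $d(x,y)=4^{-k}$, then the distance
between $\varphi(x)$ and $\varphi(y)$ is $4^{-k}$ or $4^{-k}/2$, and
\[
\bigl(1-\tfrac23\bigr)4^{-k}\le|\psi(x)-\psi(y)|
\le\bigl(2+\tfrac23\bigr)4^{-k}.
\]
So either map $f\in\{\varphi,\psi\}$ is an embedding that changes distances
by a factor between $1/3$ and $3$. Since
$3(\varepsilon/3)^i\le\varepsilon^i$ for $i\ge1$, a set $E\subseteq X$ is
microscopic if and only if $f(E)$ is.

In particular, $f(A)$ is not microscopic. Every compact subset of $f(A)$ is
the image of a compact subset of $A$, and so is microscopic. Finally,
$f(A)$ is $G_\delta$ in the closed set $f(X)$, and hence is $G_\delta$ in
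$2^\omega$ or $\mathbb R$, respectively. This proves the theorem.\qed

\end{document}
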